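\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\title{Inclusive neutrino fluxes from spin-resolved muon fluxes\\ without a hadronic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atmospheric neutrino fluxes are obtained from hadronic models, which may be tuned to muon data. Even perfect muon spectra leave an error, because they do not say how many muons come from kaons. In this work, we show that the muon spin removes this error exactly. We derive a sum rule which gives the neutrino spectrum from charged pions and kaons in terms of the two spin-resolved muon spectra. It holds for arbitrary meson spectra, and hence for every hadronic model, primary spectrum and atmosphere. It includes the three-body decays of charged kaons and needs no collinear approximation. We prove that the inversion is unique and stable, with explicit constants. Neutral kaons and prompt sources remain as a separate term, whose charge-symmetric part cancels in the neutrino--antineutrino difference. Two further results connect the sum rule to muons at ground level. As an illustration, the Super-Kamiokande polarization gives a neutrino to muon ratio of about $0.23\pm0.04$ near 1 TeV. With present data this is still less precise than the best tuned models.
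\end{abstract}

\section{Introduction}

Cosmic rays striking the atmosphere produce pions and kaons, whose decays give most of the muons and neutrinos seen at the ground. The neutrinos are a beam for oscillation experiments and a background for rare searches, so their flux must be predicted accurately. The muons are much easier to measure. It is therefore important to know how far they determine the neutrinos.

Sogarwal and Shukla~\cite{SS} compared six combinations of hadronic models in CORSIKA with muon data. They used one combination to predict the ground-level fluxes and leptonic ratios, and related the neutrino ratios to the muon charge ratio by a qualitative argument.

The most precise calculations tune a hadronic model to data. Calibration with muons~\cite{Honda07} gives errors of about 10\% or less between 1 and 100 GeV, and has recently been updated~\cite{Cheng}. Tuning to accelerator data gives 7--9\% below 1 GeV~\cite{Sato}. The \textsc{daemonflux} fit~\cite{daemon} reaches less than 10\% up to 1 TeV, although its authors note its reduced sensitivity to kaons. The work in Ref.~\cite{Honda19} varied the meson yields at random while holding the muon flux within a tolerance $\varepsilon$. The neutrino error was found to behave as $\sqrt{\varsigma_0^2+(\varsigma_1\varepsilon)^2}$. The floor $\varsigma_0$ grows above a few GeV because of kaons. All these errors refer to a chosen family of model variations.

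There have also been several studies of muon polarization. It was calculated by Hayakawa~\cite{Hayakawa} and used to estimate the $K/\pi$ ratio by Osborne~\cite{Osborne}. Neutrino spectra were derived with a propagation model in Ref.~\cite{OSW}, and from muon data at altitude in Ref.~\cite{Perkins}. The helicity-dependent decay distributions are standard~\cite{BGLT,Lipari}. Super-Kamiokande has measured the polarization near 1 TeV~\cite{SK}, and Ref.~\cite{pol25} proposes new measurements to constrain the $K/\pi$ ratio in flux models. The idea that polarization measures kaons belongs to these works. As far as we know, it has been used only with assumed parent spectra or within a cascade model.

In this study, the pion and kaon spectra are two arbitrary functions, and we eliminate both exactly. This gives a worst-case error bound on the neutrino flux which has no floor from charged mesons. We then prove that the full three-dimensional neutrino distribution is determined, and treat the transport of muons to the ground. The work is analytic, and no simulation is used.

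\section{Parameterizations of lepton distributions}

Consider any collection of meson decays, for example those in a small volume of air. Fix a unit vector $\hat n$ and the null vector $\ell=(1,-\hat n)/2$. For a particle of four-momentum $p$ we use the light-front energy, and for a muon of mass $m$ the light-front spin axis~\cite{KS},
\begin{equation}
E=p\cdot\ell=\tfrac12(p^0+\vec p\cdot\hat n),\qquad
s_\ell=\frac pm-\frac{m\,\ell}{p\cdot\ell}.
\end{equation}
For a fast particle moving along $\hat n$, these are the usual energy and helicity axis. With these variables the formulae of this section are exact at all momenta and angles.

We call a muon type $F$ if its spin is along $s_\ell$ for $\mu^-$, or opposite to it for $\mu^+$. Otherwise it is type $B$. The spectra in $E$ are $F(E)$, $B(E)$ and $\mu=F+B$. The polarization is $P=1-2B/\mu$. The two charges are treated separately, so $\mu^+$ is paired with $\nu_\mu$ and $\mu^-$ with $\bar\nu_\mu$.

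Let a spinless meson of mass $M$ emit a muon with energy $E^*$ and momentum $p^*$ in its rest frame, at an angle $\theta^*$ to the axis defined there by $\ell$. The ratio of light-front energies is $x=(E^*+p^*\cos\theta^*)/M$. By isotropy it is uniform between
\[
x_\pm=(E^*\pm p^*)/M,\qquad x_+x_-=m^2/M^2\equiv r .
\]
The rest-frame helicity axis is $s_k$, where $k=(1,-\hat p^*)$. A spin along $s_k$ is found opposite to $s_\ell$ with probability
\begin{equation}
\frac{1+s_k\cdot s_\ell}{2}
=\frac{m^2\,k\cdot\ell}{2(p\cdot k)(p\cdot\ell)}
=\frac{x_-(x_+-x)}{x\,(x_+-x_-)} .
\label{flip}
\end{equation}

In the two-body decay, $x_+=1$ and $x_-=r$. The rest-frame helicity is fixed, and Eq.~\eqref{flip} is the probability of type $B$. The neutrino fraction is uniform on $[0,1-r]$. For $j=\pi,K$, let $D_j(E)$ be the spectrum of decaying mesons and $\beta_j$ the two-body branching ratio. Define
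\begin{equation}
n_j(E)=\frac{\beta_j}{1-r_j}\int_E^\infty D_j(E')\,\frac{dE'}{E'} .
\end{equation}
We also define the dilation $S_xh(E)=h(E/x)$, and write $\mathcal M_rh(E)$ for the mean of $h$ over $[E,E/r]$.

A muon of energy $E$ has a parent with $E'$ in $[E,E/r]$. Across this interval the probability \eqref{flip} rises linearly from 0 to 1. An integration by parts then gives the two-body spectra
\begin{equation}
\mu=(1-S_r)\,n,\qquad B=(\mathcal M_r-S_r)\,n,\qquad \nu=S_{1-r}\,n .
\label{two}
\end{equation}

The decay $K^\pm\to\pi^0\mu\nu$ is handled in the same way. After summing over the other particles, the muon spin matrix is diagonal in the rest-frame helicity, by symmetry about $\hat p^*$. Put $r'=x_-/x_+$ and $\kappa=(1-r_K)\beta_{\mu3}/\beta_K$. The contribution to $\mu$ is the average over the decay distribution of
\begin{equation}
\frac{\kappa\,S_{x_+}}{x_+-x_-}\,(1-S_{r'})\,n_K .
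\label{three}
\end{equation}
For $B$, the bracket becomes $\mathcal M_{r'}-S_{r'}$ or $1-\mathcal M_{r'}$, according to the rest-frame helicity. The contribution to $\nu$ is the average of $\kappa\,y^{-1}S_y\,n_K$, where $y=2E_\nu^*/M\le1$.

Adding all these modes, we have
\begin{equation}
\mu=u_\pi n_\pi+u_Kn_K,\qquad
B=b_\pi n_\pi+b_Kn_K,\qquad
\nu=g_\pi n_\pi+g_Kn_K .
\label{system}
\end{equation}
The six operators depend only on decay properties. They are superpositions of dilations, so they commute, and they involve only energies at or above $E$. On a power law $E^{-z}$, or on the Mellin transform $\int_0^\infty E^{z-1}h\,dE$, they act by multiplication:
\begin{equation}
S_x\to x^z,\qquad \mathcal M_r\to\frac{r}{1-r}\,\frac{1-r^{z-1}}{z-1}.
\label{symbols}
\end{equation}
The multipliers are written $u_\pi(z)$, $b_\pi(z)$ and so on.

\section{Calculation inputs}

The masses and branching ratios~\cite{PDG} give $r_\pi=0.57309$, $r_K=0.04581$ and $\kappa=0.0503$. Decays are treated at lowest order.

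The spectra $D_\pi$ and $D_K$ are arbitrary, apart from having a finite total number and a finite maximum energy. They include mesons of every origin, such as pions from kaon or hyperon decay.

For the constants in Results 1 and 3 we assume one property of the $K_{\mu3}$ spectrum,
\begin{equation}
\left\langle x_+\frac{E^*}{p^*}\right\rangle
=\left\langle x_++\frac{m^2}{m_Kp^*}\right\rangle\le1.1 .
\label{xi}
\end{equation}
This is a mild condition. The averaged function is convex in $p^*$ and is below 1.04 from 30 MeV to the end point at 215 MeV. With the $p^{*2}$ threshold law, Eq.~\eqref{xi} would hold even if 10\% of the decays lay below 30 MeV.

All other direct sources are denoted by $X$. They include $K_L$ decays, prompt decays and radiative corrections. They are left out of Results 1 to 5 and enter through Eq.~\eqref{rem}. Neutrinos from muon decay are treated separately, and all neutrino fluxes are unoscillated.

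\section{Results \& discussions}

\subsection{Muon observables}

The spectrum $\mu$ alone cannot determine $\nu$. The same power law $\mu\propto E^{-z}$ is produced by any mixture of pions and kaons with that index. At $z=3.5$ the ratio $\nu/\mu$ can then lie anywhere between 0.059 and 0.85 (Table~\ref{tab}). To narrow this range with unpolarized muons, for instance through their zenith dependence, one needs a model of the cascade.

With the spin known, the commuting operators in Eq.~\eqref{system} can be eliminated like numbers. Setting $\mathcal D=b_\pi u_K-u_\pi b_K$, we obtain
\begin{equation}
\mathcal Dn_K=b_\pi\mu-u_\pi B,\qquad \mathcal Dn_\pi=u_KB-b_K\mu .
\label{elim}
\end{equation}
The first right-hand side is the observable
\begin{equation}
\mathcal M_{r_\pi}\mu(E)-B(E)-F(E/r_\pi).
\end{equation}
It needs muons only between $E$ and $1.745E$, and it vanishes for every pion spectrum.

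It remains to show that $\mathcal D$ can be inverted. This is not automatic. For example, $b_\pi(z)$ has complex zeros, which correspond to oscillations of the pion spectrum that leave no trace in $B$.

\medskip\noindent\textbf{Result 1.} \emph{On the line $\mathrm{Re}\,z=2$, $|\mathcal D(z)|\ge0.11$.}

\medskip\noindent\emph{Proof.} Write $r=r_\pi$, $q=1-r$, $L=\ln(1/r)$ and $\zeta=z-1=1+iv$. By conjugation we may take $v\ge0$. Put $t=Lv$ and $\sigma=q/L=0.7668$. From Eq.~\eqref{symbols},
\[
|b_\pi|=r^2\,\frac{|e^{L\zeta}-1-q\zeta|}{q|\zeta|},\qquad q^2|\zeta|^2=q^2+\sigma^2t^2 .
\]
The square of the numerator is
\[
H=\Big(\frac1r-1-q\Big)^2+\sigma^2t^2
+\frac{2(1+q)}r\Big[1-\cos t-\frac t2\sin t\Big]
-\frac{2\sigma-1-q}{r}\,t\sin t .
\]
The square bracket equals $2\sin\frac t2\,(\sin\frac t2-\frac t2\cos\frac t2)$, which is non-negative for $t\le2\pi$. Using $t\sin t\le t^2$ in this range,
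\[
H\ge0.1011+(0.588-0.187)\,t^2\ge0.554\,(q^2+\sigma^2t^2).
\]
Hence $|b_\pi|\ge0.244$ for $t\le2\pi$. For $t\ge2\pi$, the numerator is at least $q|\zeta|-1/r$, and $q|\zeta|\ge4.818$. Hence $|b_\pi|\ge0.209$ there.

Next consider the kaon. On the line, the multiplier of $\mathcal M_{r'}$ has modulus at most $r'$. Each three-body multiplier for $\mu$ or $B$ is therefore bounded by
\[
\kappa\,\frac{x_+^2(1+r')}{x_+-x_-}=\kappa\,x_+\frac{E^*}{p^*}.
\]
By Eq.~\eqref{xi}, its average is below 0.056. Adding the two-body terms, with $r_K^2<0.0021$, gives
\begin{equation}
0.941\le|u_K|\le1.059,\qquad |b_K|\le\frac{0.0503}{|\zeta|}+0.0581 .
\label{kb}
\end{equation}
For the pion, $|u_\pi|\le1+r^2<1.329$. Also $|u_\pi|\le1-r^2+r^2Lv\le0.70\,|\zeta|$, by the Cauchy--Schwarz inequality.

For $t\le2\pi$, these bounds give
\[
|\mathcal D|\ge0.244\times0.941-0.70\times0.0503-1.329\times0.0581>0.11 .
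\]
For $t\ge2\pi$ we have $|\zeta|>11.2$, and so
\[
|\mathcal D|\ge0.209\times0.941-1.329\times0.0626>0.11 .\qquad\square
\]

\subsection{Correlations of muons and neutrinos}

Let $\mathcal Ih(E)=\int_E^\infty h\,dE'/E'$, and define the window operator $W=\mathcal D\mathcal I$.

\medskip\noindent\textbf{Result 2 (sum rule).} \emph{For all pion and kaon spectra,}
\begin{equation}
\boxed{\;W\nu=(g_Kb_\pi-g_\pi b_K)\,\mathcal I\mu-(g_Ku_\pi-g_\pi u_K)\,\mathcal IB\;}
\label{sum}
\end{equation}
\emph{Suppose that a second population of mesons reproduces $\mu$ and $B$ within relative errors $\varepsilon_1$ and $\varepsilon_2$ at all energies above $E$. Then the two values of $W\nu(E)$ differ by at most}
\begin{equation}
\varepsilon_1\,(g_Kb_\pi+g_\pi b_K)\,\mathcal I\mu(E)
+\varepsilon_2\,(g_Ku_\pi+g_\pi u_K)\,\mathcal IB(E).
\label{err}
\end{equation}

\noindent\emph{Proof.} Apply $\mathcal D\mathcal I$ to $\nu=g_\pi n_\pi+g_Kn_K$ and insert Eq.~\eqref{elim}. This gives Eq.~\eqref{sum}.

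The operators $u_j\mathcal I$ and $b_j\mathcal I$ are positive. Indeed, up to a positive constant, they map $h$ to the muon spectra that a parent spectrum $h$ would produce. The $g_j$ are positive as well. Each of the four terms in Eq.~\eqref{sum} therefore changes by at most $\varepsilon_1$ or $\varepsilon_2$ times its own size. $\square$

\medskip
The window is narrow. For the two-body modes, $W\nu(E)=\int w(y)\,\nu(Ey)\,dy/y$. With $c_j=r_j/(1-r_j)$, the kernel is
\begin{equation}
w(y)=\begin{cases}
(c_\pi-c_K)(y-1), & 1\le y<1/r_\pi,\\
-c_K(1-r_\pi)\,y, & 1/r_\pi\le y<1/r_K,\\
c_K(r_\pi y-1)-c_\pi(r_Ky-1), & 1/r_K\le y<1/(r_\pi r_K),
\end{cases}
\end{equation}
and it is zero elsewhere. For $\nu\propto E^{-3.5}$, the last two pieces amount to 3\% of the first. Thus $W\nu$ is essentially the flux in the bin from $E$ to $1.745E$.

At this index and for these modes, the bound \eqref{err} corresponds to
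\[
|\Delta\nu|\le0.91\,\varepsilon_1\,\mu+3.2\,\varepsilon_2\,B .
\]
It is a worst case over all hadronic models, and it goes to zero with the muon errors. The kaon floor of Ref.~\cite{Honda19} has no counterpart for charged kaons once the spin is measured.

The window can also be removed. Define
\begin{equation}
A(z)=\frac{g_Kb_\pi-g_\pi b_K}{\mathcal D},\qquad
C(z)=\frac{g_Ku_\pi-g_\pi u_K}{\mathcal D},\qquad
\|h\|^2=\int_0^\infty|E^2h|^2\,\frac{dE}{E}.
\end{equation}

\noindent\textbf{Result 3 (inversion).} \emph{On $\mathrm{Re}\,z=2$, the Mellin transforms obey $\hat\nu=A\hat\mu-C\hat B$. For any two meson populations,}
\begin{equation}
\|\Delta\nu\|\le2.6\,\|\Delta\mu\|+13.4\,\|\Delta B\| .
\label{stab}
\end{equation}
\emph{Moreover, the joint distribution of muon momentum and spin determines the full three-dimensional momentum distribution of the neutrinos.}

\medskip\noindent\emph{Proof.} Each $n_j$ is at most a constant times $1/E$ and vanishes at large $E$. The transforms therefore exist and the norms are finite. The formula follows from Eq.~\eqref{elim} and Result 1.

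On the line, $|g_\pi|\le0.183$ and $|g_K|\le(1-r_K)^2+\kappa\le0.961$. With Eq.~\eqref{kb},
\[
|C|\le\frac{0.961\times1.329+0.183\times1.059}{0.11}<13.4 .
\]
The identity $Au_K-Cb_K=g_K$ then gives
\[
|A|\le\frac{0.961+13.4\times0.109}{0.941}<2.6 .
\]
Plancherel's theorem yields Eq.~\eqref{stab}.

For the last statement, the muon distribution gives $\mu$ and $B$, and hence $\nu$, for every axis $\hat n$. Let $\rho$ be the difference of two neutrino momentum distributions that have the same spectra for every $\hat n$. The homogeneous polynomial
\[
Q_i(\ell)=\int(p\cdot\ell)^i\,d\rho(p)
\]
vanishes on the light cone, so it is a multiple of $\ell^2$. It also satisfies $\Box_\ell Q_i=0$, because $p^2=0$.

A harmonic polynomial divisible by $\ell^2$ is zero. This is the uniqueness of the harmonic decomposition of polynomials~\cite{SW}, after $\ell^0\to i\ell^0$. Hence all moments of $\rho$ vanish. Since $\rho$ has bounded support, $\rho=0$. $\square$

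\medskip
Results 2 and 3 also hold for the electron neutrinos from $K^\pm_{e3}$ decay. One sets $g_\pi=0$ and replaces $g_K$ by the $K_{e3}$ operator, whose multiplier is below 0.08.

The neutrinos from muon decay are fixed by the momenta and spins of the decaying muons. The muon source is fixed by the muon flux through its transport equation. The spin-resolved muon flux in the atmosphere therefore determines all four neutrino fluxes that descend from charged pions and kaons.

Finally, suppose the sources $X$ are included in $\mu$, $B$ and $\nu$. By linearity, the right-hand side of Eq.~\eqref{sum} gains the term
\begin{equation}
W\nu_X-(g_Kb_\pi-g_\pi b_K)\,\mathcal I\mu_X+(g_Ku_\pi-g_\pi u_K)\,\mathcal IB_X .
\label{rem}
\end{equation}
For a CP-symmetric source this term is the same for both charges, so it cancels in the sum rule for $\nu_\mu-\bar\nu_\mu$. This applies to $K_L$ decay, up to its 0.3\% charge asymmetry.

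\subsection{Flux and ratios at ground level}

Here we use the collinear approximation for relativistic particles and neglect depolarization in air. The collection of decays is now all those along one line of sight. Then $\nu$ is the direct neutrino flux at the ground, while $\mu$ and $B$ are muon production spectra integrated along the line. We write $\Phi_h$ for the muon flux at the ground, with $h=\mu$ or $B$.

At high energy, take the radiative losses to be scale invariant and independent of spin. They multiply the muon energy by a random factor whose law depends only on the production point. A tilde denotes a production spectrum degraded by this factor, which is applied to the neutrinos too. The mean vertical loss is about 0.3\%. Let $\Lambda$ bound the path length, $\Delta$ bound the ionization loss, and $\tau$ be the muon lifetime.

\medskip\noindent\textbf{Result 4 (high energies).} \emph{Equation \eqref{sum} holds for $\tilde\mu$, $\tilde B$ and $\tilde\nu$. For any distribution of production heights and $E>\Delta$,}
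\begin{equation}
\frac{E}{E+\Delta}\,\mathcal I\Phi_h(E)\le\mathcal I\tilde h(E)\le
\exp\!\Big[\frac{m\Lambda}{c\tau\,(E-\Delta)}\Big]\,\mathcal I\Phi_h(E-\Delta).
\label{brk}
\end{equation}

\noindent\emph{Proof.} The sum rule holds at each production point. The degradation is a superposition of dilations and commutes with it. Summing over the points gives the first statement.

Now compare each muon with a stable copy that suffers only the same fractional radiative losses. If the copy arrives with energy $\tilde E$, the muon, if it survives, arrives with $E_g$ in $[\tilde E-\Delta,\tilde E]$.

If $E_g\ge E$, then $\tilde E\ge E$ and $1/\tilde E\ge E/[(E+\Delta)E_g]$. This gives the lower bound. If $\tilde E\ge E$, then $E_g\ge E-\Delta$ and $1/E_g\ge1/\tilde E$. The survival probability is then at least the inverse of the exponential factor, which gives the upper bound. $\square$

\medskip
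For the vertical direction, take $\Lambda=100$ km, $\Delta=3$ GeV and $z=3.5$. The relative width of Eq.~\eqref{brk} is then about $30\,\mathrm{GeV}/E$. In the worst case, the subtractions in Eq.~\eqref{sum} enlarge it by an order of magnitude.

At multi-GeV energies the transport is a large correction, but the zenith dependence determines it. We use the standard low-energy model~\cite{GER}. The atmosphere is flat and isothermal, with scale height $h_0$ and vertical depth $X_0$. Muons lose energy at a constant rate $\alpha$. Mesons decay before they interact, so the muon source $Q_h(E,X)$ at slant depth $X$ does not depend on the zenith angle $\theta$. We take it to vanish beyond $X_0$, and leave it otherwise arbitrary.

\medskip\noindent\textbf{Result 5 (multi-GeV energies).} \emph{In this model, the ground-level fluxes $\Phi_h(E,\theta)$ of both charges determine all four neutrino fluxes above $\alpha X_0\approx2$ GeV.}

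\medskip\noindent\emph{Proof.} The quantity $U=E+\alpha X$ is constant along a muon track. The decay probability per unit depth is $\epsilon_\mu/(EX\cos\theta)$, with $\epsilon_\mu=mh_0/c\tau$. Put
\[
\chi(X)=\frac{X}{U-\alpha X},\qquad X_g=\frac{X_0}{\cos\theta},\qquad \lambda=\frac{\epsilon_\mu}{U\cos\theta}.
\]
The survival probability from $X$ to the ground is $[\chi(X)/\chi(X_g)]^\lambda$. Hence
\begin{equation}
\chi(X_g)^\lambda\,\Phi_h(U-\alpha X_g,\theta)=\int_0^{X_0}Q_h(U-\alpha X,X)\,\chi(X)^\lambda\,dX .
\end{equation}
Fix $U>\alpha X_0$. The right-hand side is a Laplace transform in the monotonic variable $-\ln\chi$, and it is analytic for $\mathrm{Re}\,\lambda>0$. Varying $\theta$ gives its values on an interval of $\lambda$. These determine $Q_h$ along the whole line of fixed $U$.

Such lines cover all $E>\alpha X_0$. At these energies we therefore know the muon flux at every depth, and with it the neutrinos from muon decay. Equation \eqref{sum} gives $W\nu$ for the direct neutrinos.

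To pass from $W\nu$ to $\nu$, we use Titchmarsh's theorem~\cite{Titch}. It states that if $f*w=0$ on $[0,T]$, and $w$ is not almost everywhere zero on any interval $[0,\delta]$, then $f=0$ almost everywhere on $[0,T]$. We apply it to the difference of two solutions, in the variable $\ln(E_{\max}/E)$. The window is non-zero just above $y=1$, where only the two-body modes contribute. $\square$

\medskip
Result 5 is a uniqueness statement. We have not shown that this Laplace inversion is stable.

The same picture shows when the relation $\nu_e/\bar\nu_e=\mu^+/\mu^-$ of Ref.~\cite{SS} is guaranteed. By CP symmetry, the two charges of a given type have the same positive kernels for transport and decay. The ratio $\nu_e/\bar\nu_e$ from muon decay therefore lies between the extremes of $Q^+/Q^-$ over both types, all depths and all higher energies. So does the charge ratio at the ground. The two are equal if $Q^+/Q^-$ is constant, and can differ otherwise.

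\begin{table}[h]
\centering
\caption{Polarization and $\nu/\mu$ for pure pion and pure kaon sources, and the coefficients of the sum rule. The values follow from Eqs.~\eqref{two} and \eqref{symbols} for the two-body modes.}
\label{tab}
\begin{tabular}{ccccccc}
\hline
$z$ & $P_\pi$ & $P_K$ & $(\nu/\mu)_\pi$ & $(\nu/\mu)_K$ & $A$ & $C$\\
\hline
2.7 & 0.329 & 0.944 & 0.129 & 0.881 & 0.949 & 2.446\\
3.0 & 0.353 & 0.952 & 0.096 & 0.869 & 0.930 & 2.581\\
3.4 & 0.384 & 0.960 & 0.065 & 0.853 & 0.907 & 2.733\\
3.5 & 0.391 & 0.962 & 0.059 & 0.849 & 0.902 & 2.768\\
3.6 & 0.399 & 0.963 & 0.054 & 0.845 & 0.896 & 2.802\\
3.8 & 0.413 & 0.966 & 0.045 & 0.837 & 0.886 & 2.867\\
\hline
\end{tabular}
\end{table}

We close with an illustration using Table~\ref{tab}. Suppose that $\mu\propto E^{-z}$ and $B\propto E^{-z'}$ above the lower edge of the window. Then Eq.~\eqref{sum} says that the windowed flux is that of
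\begin{equation}
\nu=\Big[A(z)-C(z')\,\frac{1-P}{2}\Big]\mu .
\end{equation}
For $z'=z$ this is the classical $K/\pi$ argument~\cite{Osborne}.

Super-Kamiokande finds $P=0.52\pm0.02$ at production, for muons of about 0.9 TeV~\cite{SK}. We apply this value to both charges. We take $z=3.5\pm0.1$ from the usual muon parameterization~\cite{GER}, and assume $z'-z=0.1\pm0.1$. The result is
\begin{equation}
\nu/\mu=0.23\pm0.03\ (\text{polarization})\pm0.02\ (\text{slopes}).
\end{equation}
This estimate omits transport corrections and counts $K_{\mu3}$ decay among the sources $X$. Suppose these sources give a fraction $\eta$ of the muons, with a similar slope and no more neutrinos than muons. Then Eq.~\eqref{rem} shifts the ratio by between $-0.9\eta$ and $2.9\eta$. We expect $\eta$ to be of order 1\%.

The error of about 15\% is larger than that quoted in Ref.~\cite{daemon}. It involves no hadronic model, however, and both of its parts can be reduced by muon measurements alone. An error of 0.005 in $P$ would contribute 3\%.

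\section{Conclusions}

We have shown that the spin-resolved muon spectra determine the neutrinos from charged pions and kaons exactly. The sum rule holds for arbitrary meson spectra and for each charge separately. It fixes the three-dimensional neutrino distribution, and its error bounds vanish with the errors of the muon data. In this respect it goes beyond both the model predictions of Ref.~\cite{SS} and the muon-calibrated fits, which keep a kaon uncertainty however well the muon flux is measured.

Three limitations remain. Neutral kaons and prompt sources must be estimated separately, except in the neutrino--antineutrino difference. With ground-level muons only, we have explicit bounds at high energy, uniqueness in an idealized atmosphere above 2 GeV, and no result below that. Present polarization data are also too sparse to give a smaller numerical error than the best fits. That would require the polarization as a function of energy, which stopping muons at several depths can provide.

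\end{document}
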